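\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem*{question}{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\spa}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fin}{\mathrm{fin}}
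\newcommand{\triv}{\mathrm{triv}}
\newcommand{\arch}{\mathrm{arch}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Topological Rigidity of Analytifications over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal arithmetic variety of dimension at least two is determined by the topological space underlying its Berkovich analytification over $\Z$. More precisely, a homeomorphism between two such spaces agrees at every $p$-adic point, up to raising the seminorm to a power, with a unique isomorphism of schemes. No properness is assumed. As an application, we show that the Berkovich affine lines over the rings of integers of two number fields are homeomorphic only when the fields are isomorphic.
\end{abstract}

\maketitle
\tableofcontents

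\section{Introduction}

Let $\X$ be an \emph{arithmetic variety}, that is, an integral separated scheme that is flat and of finite type over $\Z$, and let $X$ be its generic fibre. Berkovich \cite{Ber90,Ber09} attaches to $\X$ a locally compact Hausdorff space of multiplicative seminorms
$$
\lambda\colon \X^{\An}\to \M(\Z),
$$
fibred over the spectrum of the Banach ring $(\Z,|\cdot|_\infty)$. Its fibres include
$$
\begin{cases}
\lambda^{-1}(|\cdot|_\infty)=X(\C)/\text{conjugation},\\
\lambda^{-1}(|\cdot|_p)=X_p,\\
\lambda^{-1}(|\cdot|_0)=X^{\triv},
\end{cases}
$$
where $X_p$ is the analytification of $X$ over $\Q_p$, and $X^{\triv}$ is its analytification for the trivial norm. Each $z\in X_p$ generates a \emph{ray} $\{z^t: 0<t<\infty\}$ in $\X^{\An}$, formed by the powers of the seminorm $z$. Each point $a\in\X$ gives a point $\eta_a\in\X^{\An}$, the trivial norm on the residue field $\kappa(a)$. The general theory of these spaces is developed in \cite{LP}.

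Koll\'ar \cite{Kol} asks when a scheme is determined by its Zariski topological space. This paper treats the analytic counterpart of that problem over $\Z$.

\begin{question}
Does the topological space $\X^{\An}$ determine the scheme $\X$?
\end{question}

To our knowledge the question has not been posed in print in this form, and the answer was not known even for affine lines over rings of integers. Several facts suggest a negative answer. In dimension one, the spaces $\M(\OO_K)$ attached to number fields $K$ are all homeomorphic: each is the one-point compactification of countably many half-open intervals. A single fibre can carry very little information; for instance, the Berkovich projective line over $\C_p$ is the Wa\.zewski dendrite for every $p$ \cite{HLP}. The homotopy type does not suffice, since Lemanissier and Stevenson proved that $\A^{1,\An}_{\OO_K}$ is always contractible \cite[Theorem D]{LS}. Neither does the Zariski topology, since Wiegand proved that $\Spec\OO_K[T]$ is always homeomorphic to $\Spec\Z[T]$ \cite{Wie}.

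Nevertheless, the answer is positive for normal schemes of dimension at least two.

\begin{thmx}\label{thmA}
Let $\X$ and $\X'$ be normal arithmetic varieties of dimension at least two, and let $h\colon\X^{\An}\to\X'^{\An}$ be a homeomorphism. There is a unique isomorphism $\psi\colon\X\to\X'$ such that, for every prime $p$ and every $z\in X_p$, the map $h$ sends the ray of $z$ onto the ray of $\psi^{\An}(z)$. Moreover, $h(\eta_a)=\eta_{\psi(a)}$ for all $a\in\X$.
\end{thmx}

No compatibility of $h$ with $\lambda$ is assumed. The topological part of the proof has two steps. First, $X^{\triv}$ is recognized as the locus where the Archimedean and the $p$-adic fibres degenerate together. Second, the rays are recognized by intersecting top-dimensional manifolds swept out by toric skeleta. Following the rays back to $X^{\triv}$ then leads to the following situation.

For a variety $X$ over $\Q$, put $X^{\fin}=\bigsqcup_p X_p$, and let $\rho\colon X^{\fin}\to X$ send a seminorm to its kernel. Call a homeomorphism $H\colon X^{\fin}\to X'^{\fin}$ \emph{arithmetic} if there is a bijection of sets $\varphi\colon X\to X'$ with $\rho'\circ H=\varphi\circ\rho$. Our second result classifies these maps.

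\begin{thmx}\label{thmB}
Let $X$ and $X'$ be normal varieties over $\Q$ of positive dimension. Every arithmetic homeomorphism $X^{\fin}\to X'^{\fin}$ is induced by a unique isomorphism $X\to X'$.
\end{thmx}

The closest earlier work is that of Koll\'ar, Lieblich, Olsson and Sawin \cite{Kol,KLOS}. The map $\varphi$ is a Zariski homeomorphism, so \cite[Theorem 2]{Kol} provides an isomorphism when $X$ and $X'$ are projective of dimension at least three. Over uncountable algebraically closed fields, such results have been extended to quasi-projective varieties in \cite{CO}. They cannot hold for curves, and curves are the essential case of Theorem \ref{thmB}.

As in \cite{BT,KLOS}, we recover pencils of divisors and then apply the fundamental theorem of projective geometry. To recover pencils on a curve we use the following consequence of the congruence subgroup theorems of Chevalley and Serre: a family of $S$-units, or of points of a Mordell--Weil group, that varies continuously at every finite place is constant.

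Theorem \ref{thmA} distinguishes all of the affine lines mentioned above.

\begin{thmx}\label{thmC}
For number fields $K$ and $K'$, the spaces $\A^{1,\An}_{\OO_K}$ and $\A^{1,\An}_{\OO_{K'}}$ are homeomorphic if and only if $K\simeq K'$.
\end{thmx}

\subsection{Organization}
Section 2 collects facts on analytifications and the arithmetic input. In \S3 we extract an arithmetic homeomorphism from $h$. Curves are treated in \S4, and the three theorems are deduced in \S5.

\section{Preliminaries}

\subsection{Analytifications over the Integers}

\spa A \emph{variety} over $\Q$ is an integral separated $\Q$-scheme of finite type; it need not be geometrically connected. Let $\X$ be an arithmetic variety whose generic fibre $X$ has dimension $n\geq1$. If $\X=\Spec A$, then $\X^{\An}$ is the set of multiplicative seminorms on $A$ bounded by $|\cdot|_\infty$ on $\Z$, with the topology of pointwise convergence. The general case is obtained by gluing \cite[\S1]{Ber09}. As the rings involved are countable, $\X^{\An}$ is separable and metrizable. A subset of $(\Spec A)^{\An}$ on which a finite set of generators of $A$ is bounded is relatively compact.

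By Ostrowski's theorem, $\X^{\An}$ is the disjoint union of the following pieces:
\begin{itemize}
\item the closed set $X^{\triv}$;
\item the open set $X^{\arch}\simeq (X(\C)/\text{conjugation})\times(0,1]$ of Archimedean points;
\item for each prime $p$, the open set $\cP_p\simeq X_p\times(0,\infty)$, where $(z,t)$ corresponds to $z^t$;
\item for each prime $p$, the closed set $\cW_p=\{|p|=0\}$, which is the trivially valued analytification of $\X\otimes\mathbf{F}_p$.
\end{itemize}
Each $\cP_p\cup\cW_p=\{|p|<1\}$ is open. We write $\cP=\bigcup_p\cP_p$ and $\cW=\bigcup_p\cW_p$. Objects attached to $\X'$ are marked with a prime.

\spa\label{facts} We use the following standard facts; see \cite[\S\S2.1, 3.2, 3.4, 3.5]{Ber90}. The spaces $X_p$ and $\cW_p$ have topological dimension at most $n$. The space $X_p$ is locally connected, and its components correspond to those of $X\otimes\Q_p$. A proper closed subset of $X$ has nowhere dense analytification in $X_p$.

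The closed points of $X\otimes\Q_p$ are called the \emph{rigid} points of $X_p$. They are dense, and so are those lying over closed points of $X$. A smooth rigid point with residue field $L$ has a basis of neighbourhoods that are open polydiscs over $L$. In particular, non-empty open subsets of $X_p$ are uncountable.

A point $z\in X^{\fin}$ has a \emph{centre} on $\X$ if there is an affine open $\Spec A\subseteq\X$ with $z\in(\Spec A)^{\An}$ and $|f(z)|\leq1$ for all $f\in A$. The centre is then $c(z)=\{f\in A:|f(z)|<1\}$, which does not depend on $A$ because $\X$ is separated.

\begin{lemma}\label{limits}
Let $z\in X^{\fin}$.
\begin{enumerate}
\item[(i)] As $t\to0$, the point $z^t$ tends to $\eta_{\rho(z)}$.
\item[(ii)] As $t\to\infty$, the point $z^t$ converges if and only if $z$ has a centre. The limit is then $\eta_{c(z)}$.
\item[(iii)] The points of $X^{\fin}$ centred at a given closed point $a\in\X$ form a non-empty open set.
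\end{enumerate}
Moreover, every $\eta_a$ lies in the closure of $\{\eta_b: b\in\X\text{ closed}\}$.
\end{lemma}

\begin{proof}
For (i) and (ii), take the limit of $|f(z)|^t$ on an affine chart.

For (iii), let $a\in\Spec A$ have residue characteristic $p$. Each of finitely many generators $u_j$ of $A$ satisfies $q_j(u_j)\in\mathfrak{m}_a$ for some monic $q_j\in\Z[T]$. The set in question is defined by $|f|<1$, where $f$ runs over the $q_j(u_j)$ and over finitely many generators of $\mathfrak{m}_a$. So it is open. Completing $p$ to a system of parameters gives a prime $\mathfrak{q}\not\ni p$ of $\OO_{\X,a}$ with one-dimensional quotient. The fraction field of this quotient is a number field, and a place dominating the quotient gives a point centred at $a$.

Finally, $\X$ is Jacobson. Given $a$ and finitely many functions regular at $a$, some closed specialization of $a$ is a zero of exactly those that vanish at $a$.
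\end{proof}

The next lemma says that $X^{\triv}$ is a degeneration at every place. For complex varieties, compare \cite{Jon}. The proof uses a rescaled ultraproduct, as in \cite{DHL}.

\begin{lemma}\label{dense}
The set $X^{\triv}$ lies in the closure of $X^{\arch}$, and in the closure of each $\cP_p$.
\end{lemma}

\begin{proof}
We may assume that $X=\Spec B$. Let $\Omega$ be $\C$ or $\C_p$, and fix a non-principal ultrafilter on the positive integers. In the ultrapower of $\Omega$, put $\|(a_k)\|=\lim|a_k|^{1/k}$. The elements of finite norm form a valuation ring $O\supseteq\Q$ whose maximal ideal is $\{\|\cdot\|=0\}$. Its residue field $\Omega^*$ is complete, algebraically closed and non-Archimedean, with a non-trivial norm that is trivial on $\Q$.

The map $X^{\an}_{\Omega^*}\to X^{\triv}$ is continuous and surjective, so the image of $X(\Omega^*)$ is dense in $X^{\triv}$. The ring $O$ is henselian and contains $\Q$, so $O\to\Omega^*$ has a ring section. Hence any homomorphism $B\to\Omega^*$ lifts to $O$. As $B$ is finitely presented, the lift is given by points $z_k\in X(\Omega)$. The points $z_k^{1/k}$ converge along the ultrafilter to the corresponding point of $X^{\triv}$.
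\end{proof}

\begin{lemma}\label{zariski}
Let $H\colon X^{\fin}\to X'^{\fin}$ be an arithmetic homeomorphism between varieties over $\Q$. Then $\varphi$ is a Zariski homeomorphism. For every locally closed subvariety $Z\subseteq X$, the map $H$ restricts to an arithmetic homeomorphism $Z^{\fin}\to\varphi(Z)^{\fin}$.
\end{lemma}

\begin{proof}
Let $x\in X$ have closure $Y$. There are countably many proper closed subsets of $Y$, so $\rho^{-1}(x)$ is dense in $Y^{\fin}=\rho^{-1}(Y)$ by Baire's theorem. As $\rho$ is surjective, $\varphi$ and $\varphi^{-1}$ preserve closures of points. Both assertions follow.
\end{proof}

\subsection{Split Points and Congruence Subgroups}

\spa We need two results from number theory. The first is a special case of a theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}.

\begin{theorem}\label{MB}
Let $Y$ be a smooth, projective, geometrically connected scheme over a number field $K$. Let $v$ be a finite place, and let $\Omega\subseteq Y(K_v)$ be non-empty and open. There are a finite extension $M/K$ in which $v$ splits completely and a point of $Y(M)$ whose images under all $K$-embeddings $M\to K_v$ lie in $\Omega$.
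\end{theorem}

The second is the congruence subgroup property. We write all groups multiplicatively.

\begin{theorem}\label{CSP}
Let $M$ be a number field. Suppose that either $G=\mathbf{G}_m$ and $\Gamma\subseteq M^\times$ is a finitely generated subgroup, or $G$ is an abelian variety over $M$ and $\Gamma=G(M)$. Let $N\geq1$ and let $S$ be a finite set of places. There is a finite set $S_0$ of finite places, disjoint from $S$, such that every $\gamma\in\Gamma$ sufficiently close to $1$ in $\prod_{w\in S_0}G(M_w)$ belongs to $\Gamma^N$.
\end{theorem}

For $\mathbf{G}_m$ this is Chevalley's theorem \cite[Th\'eor\`eme 1]{Che}. For abelian varieties it goes back to Serre \cite{Ser}. In the form stated, it follows by compactness from \cite[Proposition 3.7]{Sto}, which says that the profinite completion of $G(M)$ injects into $\prod_w G(M_w)$ when $w$ runs over any set of finite places of density one.

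\begin{lemma}\label{rigidity}
Let $M$, $G$ and $\Gamma$ be as in Theorem \ref{CSP}. Let $K$ be a number field, and let $w\mapsto v(w)$ be a finite-to-one map from the finite places of $M$ to those of $K$. Let $\Sigma\subseteq\PP^1(K)$ be cofinite. Suppose that a map $u\colon\Sigma\to\Gamma$ is continuous from the $v(w)$-adic topology to the $w$-adic topology for every $w$. Then $u$ is constant.
\end{lemma}

\begin{proof}
Fix $s_0,s_1\in\Sigma$ and $N\geq1$. Applying Theorem \ref{CSP} twice gives sets $S_0$ and $S_1$ with the stated property such that $v(S_0)\cap v(S_1)=\emptyset$. By weak approximation, there is an $s\in\Sigma$ arbitrarily close to $s_0$ at the places of $v(S_0)$ and to $s_1$ at the places of $v(S_1)$. Then $u(s)/u(s_0)$ and $u(s)/u(s_1)$ both lie in $\Gamma^N$. Hence $u(s_0)/u(s_1)\in\bigcap_N\Gamma^N$, which is trivial because $\Gamma$ is finitely generated.
\end{proof}

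\section{Recognizing the rays}

Throughout this section, $h\colon\X^{\An}\to\X'^{\An}$ is a homeomorphism, where $\X$ and $\X'$ are arithmetic varieties with generic fibres of dimensions $n,n'\geq1$.

\subsection{The Trivially Valued Fibre}

\begin{lemma}\label{pieces}
We have $n=n'$, $h(X^{\triv})=X'^{\triv}$ and $h(\cP\cup\cW)=\cP'\cup\cW'$.
\end{lemma}

\begin{proof}
The smooth non-real points of $X(\C)$, with exponents $t<1$, give a dense open subset of $X^{\arch}$ that is a manifold of dimension $2n+1$. By Lemma \ref{dense}, its closure is $X^{\arch}\cup X^{\triv}$. The complement $\cP\cup\cW$ of this closure is a countable union of compact sets of dimension at most $n+1$. So it has dimension at most $n+1<2n+1$.

Therefore $2n+1$ is the largest dimension of an open subset of $\X^{\An}$ homeomorphic to a Euclidean space, and the union of the Euclidean open subsets of that dimension has closure $X^{\arch}\cup X^{\triv}$. The boundary of this closed set is $X^{\triv}$, again by Lemma \ref{dense}. These descriptions are preserved by $h$.
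\end{proof}

\subsection{Toric Skeleta and Manifolds of Top Dimension}

\begin{lemma}\label{vertical}
Let $Y$ be a locally compact separable metrizable space of dimension at most $n$, and let $J$ be an open interval. Suppose that a closed subset $E\subseteq Y\times J$ is an $(n+1)$-manifold without boundary. Then $E$ is a union of segments $\{y\}\times J$.
\end{lemma}

\begin{proof}
Suppose that $E$ meets $\{y\}\times J$ without containing it. Then $E$ misses $V\times J'$ for some open $V\ni y$ and some non-empty open interval $J'\subseteq J$. Consider the maps
$$
H^{n+1}_c(V\times J')\longrightarrow H^{n+1}_c(V\times J)\longrightarrow H^{n+1}_c(E\cap(V\times J))
$$
in compactly supported sheaf cohomology with coefficients in $\Z/2$. The first is an isomorphism by the K\"unneth formula. The second is surjective, since $H^{n+2}_c$ vanishes on open subsets of $Y\times J$. The composite is zero. But the last group is non-zero, because $E\cap(V\times J)$ is a non-empty $(n+1)$-manifold.
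\end{proof}

\begin{lemma}\label{skeleta}
There is a dense set of points $y\in X_p$ with the following property: some open neighbourhood of $y$ contains three closed subsets $A_1,A_2,A_3$, each an $n$-manifold without boundary, with $A_1\cap A_2\cap A_3=\{y\}$.
\end{lemma}

\begin{proof}
By \eqref{facts}, every non-empty open set contains an open polydisc over a finite extension $L/\Q_p$. After rescaling the coordinates, it suffices to treat the Gauss point $y$ of $\A^{n,\an}_L$. We work on the open set where no coordinate $T_i$ equals $0$ or $1$.

Put $u_1(T)=T$, $u_2(T)=1-T$ and $u_3(T)=T/(1-T)$. Let $A_j\simeq\R^n$ be the skeleton of the torus with coordinates $u_j(T_1),\dots,u_j(T_n)$, that is, the set of norms that are monomial in these coordinates. It is closed and contains $y$. Each coordinate projection sends $A_1$, $A_2$ and $A_3$ into the arcs $[0,\infty]$, $[1,\infty]$ and $[0,1]$ of $\PP^{1,\an}_L$, respectively. These three arcs have only the Gauss point in common. So a point of $A_1\cap A_2\cap A_3$ satisfies $|T_i|=1$ for all $i$. As it lies in $A_1$, it equals $y$.
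\end{proof}

\begin{lemma}\label{rays}
Let $V\subseteq X_p$ be open, let $I$ be an open interval, and let $e\colon V\times I\to X'_{p'}\times(0,\infty)$ be an open embedding. The first coordinate of $e(y,t)$ does not depend on $t$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $y$ is as in Lemma \ref{skeleta}. Shrink $V$ so that the sets $A_j\cap V$ are closed in it. Fix $t$, and choose an open neighbourhood $Y\times J$ of $e(y,t)=(y',t')$ inside the image of $e$, with $J$ an interval.

By Lemma \ref{vertical}, each $e((A_j\cap V)\times I)$ contains $\{y'\}\times J$. Hence so does their intersection $e(\{y\}\times I)$. Thus $e^{-1}$ injects $\{y'\}\times J$ continuously into $\{y\}\times I$, and the image is a neighbourhood of $(y,t)$ in $\{y\}\times I$. The first coordinate of $e(y,\cdot)$ is therefore locally constant.
\end{proof}

\subsection{The Induced Arithmetic Homeomorphism}

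\begin{proposition}\label{induced}
There is an arithmetic homeomorphism $H\colon X^{\fin}\to X'^{\fin}$ such that the following hold for every $z\in X^{\fin}$.
\begin{enumerate}
\item[(i)] For small $t$ we have $h(z^t)=H(z)^{s(t)}$, where $s(t)\to0$ as $t\to0$.
\item[(ii)] Either $h$ maps the whole ray of $z$ into the ray of $H(z)$, or it maps some point of the ray of $z$ to a point $\eta_{a'}$ with $a'\in\X'$.
\end{enumerate}
The same statements hold for $h^{-1}$ and $H^{-1}$.
\end{proposition}

\begin{proof}
Let $V\subseteq X_p$ be a connected open set that is relatively compact in an affine chart. By Lemma \ref{pieces}, the connected set $h(V\times(0,\infty))$ lies in $\cP'_{p'}\cup\cW'_{p'}$ for a single prime $p'$.

We claim that $h(V\times(0,\epsilon))\subseteq\cP'_{p'}$ for some $\epsilon>0$. Otherwise there are $y_k\in V$ and $t_k\to0$ with $h(y_k^{t_k})\in\cW'_{p'}$. A subsequence of $y_k^{t_k}$ converges to a point of $X^{\triv}$. Its image lies both in $X'^{\triv}$ and in the closed set $\cW'_{p'}$, which is impossible.

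By Lemma \ref{rays}, we can write $h(z^t)=H(z)^{s(z,t)}$ on $V\times(0,\epsilon)$. This defines a continuous map $H$ on $X^{\fin}$. As $t\to0$, the point $h(z^t)$ tends to $h(\eta_{\rho(z)})\in X'^{\triv}$. Hence $s\to0$, which is (i), and
$$
h(\eta_{\rho(z)})=\eta_{\rho'(H(z))}.
$$
By (i), the map obtained in the same way from $h^{-1}$ is inverse to $H$. The displayed equality then shows that $H$ is arithmetic.

For (ii), let $(0,\tau)$ be the largest interval of this form on which $h(z^t)\in\cP'$. By Lemma \ref{rays}, the formula in (i) holds on all of $(0,\tau)$, and $s$ is increasing because it is continuous and injective. If $\tau<\infty$, then $h(z^\tau)\notin\cP'$, so $s(t)\to\infty$ as $t\to\tau$. Lemma \ref{limits}(ii) now gives $h(z^\tau)=\eta_{c(H(z))}$.
\end{proof}

\section{Arithmetic homeomorphisms of curves}

\subsection{Degrees and Divisors}

This section is devoted to the following statement.

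\begin{theorem}\label{curves}
Let $C$ and $C'$ be smooth projective connected curves over $\Q$, and let $U\subseteq C$ and $U'\subseteq C'$ be dense open subsets. Every arithmetic homeomorphism $H\colon U^{\fin}\to U'^{\fin}$ is induced by an isomorphism $C\to C'$.
\end{theorem}

\spa Let $F$ be the function field of $C$ and $K$ its field of constants. We have $C^{\fin}=\bigsqcup_v C_v$, where $v$ runs over the finite places of $K$ and $C_v$ is the analytification of $C\otimes_KK_v$. Degrees on $C$ are taken over $K$, and degrees on $C_v$ over $K_v$. For a divisor $D$ on $C$, write $D_v$ for its base change to $K_v$. We use the same conventions for $C'$.

The sets $U_v$ are the components of $U^{\fin}$. So $H$ induces a bijection $v\mapsto v'$ between the finite places of $K$ and $K'$, together with homeomorphisms $U_v\to U'_{v'}$. Each of the finitely many points of $C_v\setminus U_v$ has a basis of neighbourhoods that are discs, and a punctured disc is connected. Thus $C_v$ is the end compactification of $U_v$, and $H$ extends to homeomorphisms $C_v\to C'_{v'}$.

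Let $x\in U$ be a closed point. Then $H$ maps the points of $x_v$ bijectively to those of $\varphi(x)_{v'}$. The maximum over $v$ of the number of these points is $\deg x$, since some $v$ splits completely in $\kappa(x)$. Hence
\begin{equation}\label{globaldeg}
\deg\varphi(x)=\deg x.
\end{equation}

\begin{lemma}\label{concentrate}
Let $y\in C_v$ be a rigid point of degree $d$, and let $V$ be an open neighbourhood of $y$. There is a closed point $x\in U$ such that every point of $x_v$ lies in $V$ and has degree $d$.
\end{lemma}

\begin{proof}
Identify $\Sym^dC(K_v)$ with the set of effective divisors of degree $d$ on $C\otimes_KK_v$. Let $\Omega$ be the set of those that consist of a single rigid point of degree $d$ lying in $V\cap U_v$. It is open: the divisors that are sums of two non-zero effective divisors form a compact set, and so do those that meet the complement of $V\cap U_v$.

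The set $\Omega$ is also non-empty. Indeed, let $L=\kappa(y)$. A point of $C(L)$ close to $y$ is not defined over a smaller extension of $K_v$, and we can choose one in $U(L)$.

Apply Theorem \ref{MB} to $\Sym^dC$ and $\Omega$. It gives an effective divisor on $C\otimes_KM$ whose push-forward $D$ to $C$ is such that $D_v$ is a sum of elements of $\Omega$. Take for $x$ any point of $D$.
\end{proof}

\begin{proposition}\label{divisors}
The map $H\colon C_v\to C'_{v'}$ restricts to a degree-preserving bijection on rigid points. The resulting map $H_*$ on divisors gives homeomorphisms
$$
\Sym^dC(K_v)\to\Sym^dC'(K'_{v'}),
$$
and $H_*(D_v)=(\varphi_*D)_{v'}$ for every divisor $D$ supported on $U$.
\end{proposition}

\begin{proof}
Take $y$, $V$ and $x$ as in Lemma \ref{concentrate}, and let $m$ be the number of points of $x_v$. By \eqref{globaldeg}, their images are $m$ rigid points whose degrees add up to $md$. So $H(V)$ contains a rigid point of degree at most $d$. The set of such points is compact, because $K'_{v'}$ has finitely many extensions of degree at most $d$. As $V$ is arbitrary, $H(y)$ is rigid of degree at most $d$. The first assertion follows by symmetry, and the last is then clear.

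To an effective divisor $D=\sum m_y\,y$ of degree $d$, attach the measure $\mu_D=\sum m_y\deg(y)\,\delta_y$ on $C_v$. The map $D\mapsto\mu_D$ is injective. It is also continuous for the weak topology. To see this, let $L$ be the compositum of the extensions of $K_v$ of degree at most $d$. Then $\Sym^dC(K_v)$ is a quotient of the compact set of tuples $(P_i)\in C(L)^d$ with $K_v$-rational sum, and on this set $\mu_D=\sum\delta_{P_i}$.

By compactness, $D\mapsto\mu_D$ is a topological embedding. Since $H$ carries $\mu_D$ to $\mu_{H_*D}$, the map $H_*$ is a homeomorphism.
\end{proof}

\subsection{Intersection Numbers at Good Places}

\spa\label{good} Fix smooth projective models of $C$ and $C'$ away from finitely many places, and consider a place $v$ such that neither $v$ nor $v'$ is excluded. Let $\xi_v\in C_v$ be the point centred at the generic point of the special fibre. The space $C_v$ is uniquely arcwise connected. The components of $C_v\setminus\{\xi_v\}$ are the \emph{residue classes} of the closed points of the special fibre. Each of them is an open unit disc, with boundary point $\xi_v$, over the corresponding unramified extension of $K_v$. See \cite[\S4.3]{Ber90} and \cite[\S2]{BL}.

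Call a rigid point \emph{\'etale} if its closure in the model is \'etale over the valuation ring of $K_v$. If $D$ is a reduced effective divisor on $C$, then for almost all $v$ the points of $D_v$ are \'etale and lie in distinct residue classes. Apply this to a divisor $D$ with three closed points in $U$, and to $\varphi_*D$. For almost all $v$, the point $\xi_v$ is the median of three points of $D_v$, and $\xi'_{v'}$ is the median of their images. Hence $H(\xi_v)=\xi'_{v'}$ for almost all $v$.

\spa Normalize $\ord_v$ so that a uniformizer of $K_v$ has order one. Let $y$ be an \'etale rigid point. Its residue class is an open unit disc over $L=\kappa(y)$; choose a coordinate $T$ with $T(y)=0$. For a rigid point $z\neq y$ in this disc, put
$$
r(z)=\ord_vT(z)\in\Q_{>0},\qquad i(y,z)=\frac{\deg z}{\deg y}\,r(z).
$$
Put $i(y,z)=0$ for rigid points outside the disc, and extend $i(y,\cdot)$ linearly to divisors not containing $y$. If a rational function $g$ has neither a zero nor a pole at $y$, then
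\begin{equation}\label{jensen}
\ord_vg(y)=\ord_vg(\xi_v)+i(y,\dv g).
\end{equation}
Indeed, on the disc, $g$ is the product of an invertible function and of powers of the monic minimal polynomials over $L$ of the elements $T(z)$. An invertible function has constant absolute value. The minimal polynomial of $T(z)$ has order $i(y,z)$ at $y$, and its absolute value tends to $1$ at $\xi_v$.

The next lemma reads off the metric on an arc from denominators, in the spirit of the Farey parameters of \cite{FJ}.

\begin{lemma}\label{intersection}
Suppose that $H(\xi_v)=\xi'_{v'}$, and that $y$ and $H(y)$ are \'etale. Then $i(H(y),H(z))=i(y,z)$ for every rigid point $z\neq y$.
\end{lemma}

\begin{proof}
The map $H$ sends the residue class of $y$ onto that of $H(y)$, so we may assume that $z$ lies in the former. Parametrize the arc $[\xi_v,y]$ by $[0,\infty]$, letting $r\in(0,\infty)$ correspond to the Gauss point of the disc $\{\ord_vT\geq r\}$. Do the same on $C'$. Then $H$ induces an increasing homeomorphism $\theta$ of $[0,\infty]$. As $r(z)$ is the parameter of the median of $\xi_v$, $y$ and $z$, we have $r(H(z))=\theta(r(z))$.

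Let $a/b>0$ be in lowest terms. If $r(z)=a/b$, then $b$ divides $\deg z/\deg y$, since $L/K_v$ is unramified. Equality holds for a root of $T^b-\pi^a$, where $\pi$ is a uniformizer. By Proposition \ref{divisors}, it follows that $\theta$ permutes $\Q_{>0}$ and preserves denominators. The positive rationals with a given denominator form an increasing sequence, so $\theta$ fixes each of them. Thus $r(H(z))=r(z)$, and the lemma follows.
\end{proof}

\subsection{Pencils}

\begin{proposition}\label{pencil}
Let $f\in F\setminus K$, and let $D_s$ be its fibre over $s\in\PP^1(K)$. Let $\Sigma$ be the cofinite set of $s$ for which $D_s$ is supported on $U$. Then the divisors $D'_s=\varphi_*D_s$, for $s\in\Sigma$, belong to a single base point free pencil on $C'$.
\end{proposition}

\begin{proof}
After a change of coordinate on $\PP^1$, assume that $0,\infty\in\Sigma$. Put $d=\deg f$. The divisors $D'_s$ are pairwise disjoint and have degree $d$. By Proposition \ref{divisors}, the map $s\mapsto D'_s$ is continuous from the $v$-adic to the $v'$-adic topology for every $v$.

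\emph{Step 1: linear equivalence.} Let $J'$ be the Jacobian of $C'$ over $K'$. Lemma \ref{rigidity} applies to the map $s\mapsto[D'_s-D'_\infty]\in J'(K')$, which is therefore zero. Choose $g_s\in F'^\times$ with
$$
\dv g_s=D'_s-D'_\infty,\qquad g_\infty=1.
$$
The linear system $|D'_\infty|$ is a closed subscheme of $\Sym^dC'$. So the class of $g_s$ in $\PP(H^0(C',\OO(D'_\infty)))$ also depends continuously on $s$ at every place.

\emph{Step 2: a family of $S$-units.} Fix $t\in\Sigma\setminus\{0,\infty\}$ such that $D_t$ is reduced. Then $D'_t$ is reduced as well. Let $P$ and $Q$ be two of its geometric points, defined over a finite extension $M/K'$. Put
$$
u(s)=g_s(P)/g_s(Q)\in M^\times,\qquad s\in\Sigma\setminus\{t\}.
$$
For every place $w$ of $M$ above $v'$, the map $u$ is continuous from the $v$-adic to the $w$-adic topology.

By \eqref{good}, for all $v$ outside a finite set that does not depend on $s$, we have $H(\xi_v)=\xi'_{v'}$, and all points of $(D_t)_v$ and $(D'_t)_{v'}$ are \'etale. Take such a $v$, a point $y\in(D_t)_v$, and $s\in\Sigma\setminus\{t,\infty\}$. Applying \eqref{jensen} on $C'$, then Lemma \ref{intersection}, then \eqref{jensen} on $C$, we get
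\begin{align*}
\ord_{v'}g_s(H(y))-\ord_{v'}g_s(\xi'_{v'})
&=i\big(H(y),(D'_s-D'_\infty)_{v'}\big)\\
&=i\big(y,(D_s-D_\infty)_v\big)\\
&=\ord_v(t-s)-\ord_v\big((f-s)(\xi_v)\big).
\end{align*}
The last expression does not depend on $y$. So $|g_s|$ takes the same value at all points of $(D'_t)_{v'}$, and $|u(s)|_w=1$ for $w$ above $v'$. Hence $u$ takes its values in the group of $S$-units of $M$, for some finite set $S$.

\emph{Step 3: conclusion.} By Lemma \ref{rigidity}, we have $u(0)=u(\infty)=1$. Thus $g_0$ takes a single value on the $d$ geometric points of $D'_t$. As $g_0$ has degree $d$, the divisor $D'_t$ belongs to the pencil of fibres of $g_0$. This holds for all but finitely many $t\in\Sigma$. By continuity at any one place, it holds for all $t\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{curves}}

\begin{proof}
We first reduce to the case $U=C$ and $U'=C'$. Let $x\in C\setminus U$. Choose an effective divisor $E\neq0$ supported on $U$, of degree so large that $|x+E|$ is base point free. Then $x+E$ is the fibre $D_0$ of some $f\in F$. Let $\Pi$ be the pencil given by Proposition \ref{pencil}.

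Letting $s\in\Sigma$ tend to $0$ at $v$, we see that $H_*(x_v+E_v)$ is a member of $\Pi$ over $K'_{v'}$. It contains $\varphi_*E$. Distinct members of $\Pi$ are disjoint, so exactly one geometric member contains $\varphi_*E$. This member is defined over $K'$ and does not depend on $v$. Hence there is an effective divisor $x'$ on $C'$ with $H_*(x_v)=x'_{v'}$ for all $v$.

The same argument applies to $H^{-1}$. We obtain mutually inverse additive maps between the monoids of effective divisors on $C$ and $C'$, so $x'$ is a closed point. Thus $H\colon C^{\fin}\to C'^{\fin}$ is arithmetic, which completes the reduction.

Now Proposition \ref{pencil} holds with $\Sigma=\PP^1(K)$, both for $H$ and for $H^{-1}$. So $\varphi_*$ preserves principal divisors and induces a group isomorphism
$$
\alpha\colon F^\times/K^\times\to F'^\times/K'^\times.
$$
View these groups as projective spaces over $K$ and $K'$. By the proposition, $\alpha$ and $\alpha^{-1}$ map lines through $1$ into lines. By multiplicativity, they map all lines into lines.

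We conclude as in \cite[\S3]{BT}. By the fundamental theorem of projective geometry, $\alpha$ is induced by a semilinear bijection $\sigma\colon F\to F'$, which is unique up to a scalar. Normalize it by $\sigma(1)=1$. For $g\in F^\times$, the maps $f\mapsto\sigma(gf)$ and $f\mapsto\sigma(g)\sigma(f)$ induce the same collineation and agree at $1$, so they are equal. Hence $\sigma$ is a field isomorphism. Let $\psi\colon C\to C'$ be the corresponding isomorphism. Then $\psi_*$ and $\varphi_*$ agree on principal divisors. Every closed point is the only zero of some function, so $\psi=\varphi$ on points.

It remains to see that $\psi$ induces $H$. Composing with $\psi^{-1}$, we may assume that $C=C'$ and $\varphi=\mathrm{id}$. Applied to the members of a pencil, Proposition \ref{divisors} shows that the identity of $\PP^1(K)$ is continuous from the $v$-adic to the $v'$-adic topology. So $v'=v$, and $H(x_v)=x_v$ for every closed point $x$. By Lemma \ref{concentrate}, every neighbourhood of a rigid point $y$ then meets its own image. Hence $H(y)=y$. Rigid points are dense, so $H$ is the identity.
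\end{proof}

\section{Varieties of arbitrary dimension}

\subsection{Functions That Are Regular on Curves}

\spa Over a countable field, a function that is regular on every curve need not be algebraic; compare \cite{Pal}. The difficulty disappears if the function omits two values, because its degree is then bounded in families of curves.

\begin{lemma}\label{hartogs}
Let $U$ be a variety over $\Q$ of dimension $n\geq1$, and let $g\colon U(\Qb)\to\Qb\setminus\{0,1\}$ be Galois-equivariant. Suppose that $g$ pulls back to a regular function on the normalization of every integral closed curve in $U$. Then $g$ agrees with a regular function on some dense open subset of $U$.
\end{lemma}

\begin{proof}
After shrinking $U$, there is a finite \'etale map $\pi\colon U\to V$ of some degree $e$, where $V=\{\Delta\neq0\}\subseteq\A^n_\Q$ and $\Delta$ is non-constant. For $a\in V(\Qb)$, write
$$
\prod_{\pi(P)=a}(T-g(P))=T^e+c_1(a)T^{e-1}+\dots+c_e(a).
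$$

Let $\ell$ be an affine line over $\Qb$ that meets $V$. Each component $Y$ of $\pi^{-1}(\ell\cap V)$ is a smooth curve with $-\chi(Y)\leq N$, where $N=e\deg\Delta$. The restriction of $g$ is a morphism $Y\to\PP^1\setminus\{0,1,\infty\}$. By the Riemann--Hurwitz formula, it is constant or has degree at most $-\chi(Y)$. Hence $c_i$ is regular on $\ell\cap V$, with poles of order at most $eN$ at the punctures. So $b_i=\Delta^{eN}c_i$ restricts on every such line to a polynomial of degree at most $m=eN(1+\deg\Delta)$.

It follows that $b_i$ agrees with a polynomial on a dense open set. Indeed, choose $m+1$ parallel hyperplanes that meet $V$. By induction on $n$, the assertion holds on each of them, and Lagrange interpolation along a transverse direction gives the assertion on $\A^n$. By equivariance, the polynomial has rational coefficients.

After shrinking $U$ to a smaller affine open set, we thus have a monic $R\in\OO(U)[T]$ with $R(P,g(P))=0$ for all $P\in U(\Qb)$. Let $R_1,\dots,R_k$ be the distinct monic irreducible factors of $R$ over $\Q(U)$. Shrink $U$ again so that they have regular coefficients and invertible pairwise resultants.

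For a closed point $x\in U$, equivariance gives a value $g(x)\in\kappa(x)$. It is a root of $R_j(x,T)$ for exactly one index $j$. By hypothesis, this index is constant along every integral curve. Any two closed points of $U$ lie on an integral curve (apply \cite[\S6, Lemma]{Mum} to a component of $U_{\Qb}$), so $j$ is constant. By Hilbert's irreducibility theorem, applied to the generically finite map $\{R_j=0\}\to\A^n_\Q$, the polynomial $R_j(x,T)$ is irreducible over $\kappa(x)$ for some closed point $x$. It has a root in $\kappa(x)$, so $R_j$ is linear.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\spa Let $H\colon X^{\fin}\to X'^{\fin}$ be an arithmetic homeomorphism. A point $P\in X(\Qb)$ and an embedding $\iota\colon\Qb\to\Qb_p$ determine a rigid point $P_\iota\in X_p$.

\begin{lemma}\label{Psi}
There is a unique map $\Psi\colon X(\Qb)\to X'(\Qb)$ such that $H(P_\iota)=\Psi(P)_\iota$ for all $P$, $p$ and $\iota$. It is Galois-equivariant, and it pulls back to a morphism on the normalization of every integral closed curve in $X$.
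\end{lemma}

\begin{proof}
Suppose that $Q,Q'\in X'(\Qb)$ satisfy $Q_\iota=Q'_\iota$ for all $\iota$. They lie over the same closed point $x'$. If $p$ splits completely in $\kappa(x')$, then distinct embeddings $\kappa(x')\to\Qb_p$ induce distinct norms. So $Q=Q'$. This gives uniqueness, and equivariance follows from uniqueness.

Let $Z\subseteq X$ be an integral closed curve. By Lemma \ref{zariski}, so is $Z'=\varphi(Z)\subseteq X'$. Let $\nu\colon\widetilde Z\to Z$ and $\nu'\colon\widetilde Z'\to Z'$ be the normalizations. Choose a smooth dense open $U\subseteq Z$ such that $\varphi(U)$ is smooth. By Theorem \ref{curves}, the restriction of $H$ to $U^{\fin}$ is induced by an isomorphism $\psi_Z$ between the smooth compactifications.

Let $y\in\widetilde Z^{\fin}$ be the limit of points $y_k\in U^{\fin}$. The points $H(y_k)$ converge to $H(\nu(y))$ in $Z'^{\fin}$. As $\nu'$ is proper, $\psi_Z(y)$ lies in $\widetilde Z'^{\fin}$, and $\nu'(\psi_Z(y))=H(\nu(y))$. So $\psi_Z(\widetilde Z)\subseteq\widetilde Z'$, and the formula $\Psi\circ\nu=\nu'\circ\psi_Z$ defines $\Psi$ on $Z(\Qb)$. Every point of $X(\Qb)$ lies on such a curve.
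\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
An isomorphism inducing $H$ acts on $X(\Qb)$ by $\Psi$, so it is unique.

Let $f'\in\Q(X')\setminus\{0,1\}$. It is regular and omits $0$ and $1$ on a dense open set $U'$. By Lemmas \ref{zariski} and \ref{Psi}, Lemma \ref{hartogs} applies to $f'\circ\Psi$ on $\varphi^{-1}(U')$. Thus $f'\mapsto f'\circ\Psi$ defines a field homomorphism $\Q(X')\to\Q(X)$, and $H^{-1}$ provides its inverse. We obtain a birational map $\psi$ that agrees with $\Psi$ on a dense open set $U\subseteq X$. The points $P_\iota$ are dense in $U^{\fin}$, so $\psi$ induces $H$ on $U^{\fin}$.

Let $G\subseteq X\times X'$ be the closure of the graph of $\psi$, with projections $q$ and $q'$. By density, $q'=H\circ q$ on $G^{\fin}$. Hence a closed point of $G$ above $x\in X$ lies above $\varphi(x)\in X'$, and $q$ is quasi-finite.

Next, write any $y\in X^{\fin}$ as a limit of points $y_k\in U^{\fin}$. Both $y_k$ and $H(y_k)$ converge, so the corresponding points of $G^{\fin}$ stay bounded in an affine chart. They have a limit point, which lies above $y$. So $q$ is surjective. As $q$ is also separated and birational, and $X$ is normal, Zariski's main theorem shows that $q$ is an isomorphism. The same holds for $q'$, and $q'\circ q^{-1}$ induces $H$.
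\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $H$ be given by Proposition \ref{induced}. By Theorem \ref{thmB}, it is induced by a unique isomorphism $\psi_\Q\colon X\to X'$. Any $\psi$ as in the statement induces $H$, which proves uniqueness. We must extend $\psi_\Q$ over $\Z$.

Let $N$ be the set of $z\in X^{\fin}$ whose ray is not mapped by $h$ onto the ray of $H(z)$. The schemes $\X$ and $\X'$ have countably many points. So $N$ is countable, by Proposition \ref{induced}(ii) applied to $h$ and $h^{-1}$. For $z\notin N$, the homeomorphism between the two rays is increasing. By Lemma \ref{limits}(ii), such a $z$ has a centre if and only if $H(z)$ does, and in that case
\begin{equation}\label{centres}
h(\eta_{c(z)})=\eta_{c(H(z))}.
\end{equation}

Let $\G\subseteq\X\times_\Z\X'$ be the closure of the graph of $\psi_\Q$, with its reduced structure. It is an arithmetic variety with generic fibre $X$. Let $b\in\G$ be a closed point with images $a\in\X$ and $a'\in\X'$. By Lemma \ref{limits}(iii) and \eqref{facts}, uncountably many $z$ are centred at $b$, so we can choose one outside $N$. Then \eqref{centres} gives
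$$
h(\eta_a)=\eta_{a'}.
$$
In particular, $a$ determines $a'$. So $\G\to\X$ has finite fibres over closed points, and it is therefore quasi-finite. By Zariski's main theorem, it is an open immersion.

Given a closed point $a\in\X$, choose $z\notin N$ centred at $a$. Then $H(z)$ has a centre on $\X'$, so $z$ has a centre on $\G$, which lies above $a$. Hence $\G\to\X$ is an isomorphism. By symmetry, so is $\G\to\X'$, and $\psi_\Q$ extends to an isomorphism $\psi\colon\X\to\X'$.

We have shown that $h(\eta_a)=\eta_{\psi(a)}$ for closed points $a$. By the last assertion of Lemma \ref{limits}, this holds for all $a\in\X$. Consequently $h$ maps no point of a ray to a point $\eta_{a'}$, and likewise for $h^{-1}$. By Proposition \ref{induced}(ii), the set $N$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Equip $\OO_K$ with the maximum of its Archimedean norms. By Ostrowski's theorem, a multiplicative seminorm on $\OO_K$ is bounded if and only if its restriction to $\Z$ is. So $\A^{1,\An}_{\OO_K}$ is the analytification over $\Z$ of the normal arithmetic surface $\Spec\OO_K[T]$. By Theorem \ref{thmA}, a homeomorphism between the two lines yields an isomorphism $\OO_K[T]\simeq\OO_{K'}[T]$. Taking the algebraic closure of $\Q$ in the fraction fields gives $K\simeq K'$. The converse is clear.
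\end{proof}

\end{document}
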